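# A short proof of eigenvalue separation for quasiperiodic Jacobi matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Binder and Voda proved that, in the regime of positive Lyapunov exponent, the eigenvalues of an analytic quasiperiodic Jacobi matrix of size $N$ are separated by $N^{-1}(\log N)^{-p}$, $p>15$, outside small sets of frequencies and energies. We give a short, self-contained proof. It works for every $p>1$ and gives smaller exceptional sets. It uses no large deviation estimate, avalanche principle, resultant or Bézout bound.

## 1. Statement and background

Let $\mathbb T=\mathbb R/\mathbb Z$. Write $\|x\|_{\mathbb T}$ for the distance from $x$ to $\mathbb Z$, and $|S|$ for the Lebesgue measure of a set $S$. Let $a,b$ be bounded, holomorphic and $1$-periodic on the strip $|\operatorname{Im}z|<\rho$, with $a$ real on $\mathbb R$ and $b\not\equiv0$. The function $b$ may have real zeros. Put $D=\int_{\mathbb T}\log|b|$, and fix $K$ with $\|a\|_\infty,\|b\|_\infty,|D|\le K$, where the norms are taken on the strip.

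Set $a_n=a(x+n\omega)$ and $b_n=b(x+n\omega)$. Let $H_N(x,\omega)$ be the restriction to $[0,N-1]$, with zero boundary conditions, of
$$(H\phi)(n)=-b_{n+1}\phi(n+1)-\overline{b_n}\,\phi(n-1)+a_n\phi(n).$$
Denote its eigenvalues, counted with multiplicity, by $E_j^{(N)}(x,\omega)$. The transfer matrices and the Lyapunov exponent are
$$T(z)=\begin{pmatrix}a(z)-E&-\overline{b(\bar z)}\\ b(z+\omega)&0\end{pmatrix},\qquad T_t(z)=T(z+(t-1)\omega)\cdots T(z),$$
$$L(\omega,E)=\inf_{t\ge1}\frac1t\int_{\mathbb T}\log\|T_t(x)\|\,dx-D. \tag{1}$$
For fixed $c>0$ and $\alpha>1$, let
$$\mathbb T_{c,\alpha}=\Big\{\omega\in(0,1):\ \|n\omega\|_{\mathbb T}\ge \frac{c}{n(\log n)^\alpha}\ \text{ for all }n\ge2\Big\}.$$
Assume that $L(\omega,E)>\gamma>0$ on a product of open intervals $\Omega^0\times\mathcal E^0$. This is the setting of [BV].

**Theorem.** *Let $p>1$ and $0<\kappa<\min\{\frac1{16},\frac{p-1}4\}$. For $N\ge N_0(K,\rho,c,\alpha,\gamma,p,\kappa)$ there exist*

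- *a union $\Omega_N$ of at most $N^2(\log N)^p$ intervals, with $|\Omega_N|\le(\log N)^{-\kappa}$, and*
- *for each $\omega\in\Omega^0\cap\mathbb T_{c,\alpha}\setminus\Omega_N$, a union $\mathcal E_{N,\omega}$ of at most $N(\log N)^p$ intervals, with $|\mathcal E_{N,\omega}|\le(\log N)^{-\kappa}$,*

*with the following property. For every such $\omega$ and every $x\in\mathbb T$, if $E_j^{(N)}(x,\omega)\in\mathcal E^0\setminus\mathcal E_{N,\omega}$, then*
$$|E_j^{(N)}(x,\omega)-E_k^{(N)}(x,\omega)|>\frac1{N(\log N)^p}\qquad\text{for all }k\ne j.$$

### Previous results

Goldstein and Schlag [GS1, GS2] proved quantitative separation for $b=1$, with the bound $\exp(-(\log N)^A)$. The best previous result is the main theorem of Binder and Voda [BV, Theorem 7.8]. The case $p=2$, $\kappa=1/20$ of our theorem implies every assertion in it, including the stated dependence of $N_0$ on the data:

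| | [BV], any $p>15$ | Here, with $p=2$ |
|---|---|---|
| Separation | $N^{-1}(\log N)^{-p}$ | $N^{-1}(\log N)^{-2}$ |
| Measure of $\Omega_N$ | $\lesssim e^{-(\log\log\log N)^2/20}$ | $\le(\log N)^{-1/20}$ |
| Complexity of $\Omega_N$ | $\lesssim N^2(\log N)^p$ | $\le N^2(\log N)^2$ |
| Measure of $\mathcal E_{N,\omega}$ | $\lesssim(\log\log N)^{-1/10}$ | $\le(\log N)^{-1/20}$ |
| Complexity of $\mathcal E_{N,\omega}$ | $\lesssim N(\log N)^6$ | $\le N(\log N)^2$ |

To my knowledge, the proof in [BV] is the only earlier one. It starts from large deviation estimates for determinants, the avalanche principle and Cartan's estimate. It then eliminates resonances three times: once by Weierstrass preparation and resultants, and twice by slopes of eigenvalues and Bézout's theorem. Han, Schlag and Yang [HSY] recently simplified the Cantor spectrum argument of [GS2]. They still use large deviations and Bézout's theorem, and the separation they need is exponentially small in the size of a resonant window.

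### What is new

Our proof consists of three independent lemmas.

1. Two close eigenvalues force two distant peaks of eigenfunctions. We find the second peak by maximizing $|n-n_1||\psi(n)|$, where $n_1$ is the first. This replaces the localization theorem and the bootstrap of [BV].
2. A peak forces a nearby eigenvalue of a short box. We use only the growth of $\max_x\|T_t(x)\|$. This replaces the large deviation theory.
3. For most $(\omega,E)$, two distant short boxes never both have an eigenvalue near $E$. We use only Lipschitz continuity of eigenvalues. Treating all shifts together, rather than one at a time, removes the need for slopes and algebraic geometry.

The general strategy of eliminating double resonances goes back to [S, FSW, BG]. The second half of the proof of Lemma 1 is a version of [FSW, Lemma 4.1], and the statement is in the spirit of Klopp's inverse tunneling [K]. The idea that a transfer matrix is large on an arc which every orbit must visit appears in [JL]. No result from these papers is used below. The question in [BV] of whether one can take $p<1$ is not settled here.

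**Conventions.** The letter $C$ denotes constants depending only on $K,\rho,c,\alpha,\gamma$. "Large" means larger than such a constant, which in Section 6 may also depend on $p,\kappa$. All eigenvalues lie in $[-3K,3K]$. Vectors on $[0,N-1]$ are extended by zero. A site $n$ is an **$\ell$-peak** of $\psi$ if
$$\psi(n)\neq0\quad\text{and}\quad|\psi(k)|\le2|\psi(n)|\ \text{ whenever }|k-n|\le\ell .$$

## 2. Three standard facts

**Lipschitz continuity.** Put $d_\ell(x,\omega,E)=\operatorname{dist}(E,\operatorname{spec}H_\ell(x,\omega))$. The matrices are Hermitian and $|a'|,|b'|\le C$ on $\mathbb R$, so
$$|d_\ell(x,\omega,E)-d_\ell(x',\omega',E')|\le C|x-x'|+C\ell|\omega-\omega'|+|E-E'|. \tag{2}$$

**Zeros of $b$.** There is a nonempty set $Z\subset\mathbb T$ of at most $C$ points such that
$$|b(x)|\ge C^{-1}\operatorname{dist}(x,Z)^C\qquad(x\in\mathbb T). \tag{3}$$
For a fixed $b$ this is clear. To see that $C$ is uniform, choose $0<y<\rho$ so that $b$ has no zeros on the lines $|\operatorname{Im}z|=y$. Let $z_1,\dots,z_d$ be its zeros between them, modulo $1$. The minimum modulus principle for $b(z)/\prod_j(e^{2\pi iz}-e^{2\pi iz_j})$ gives (3) with $Z=\{0,\operatorname{Re}z_1,\dots,\operatorname{Re}z_d\}$. By Rouché's theorem, one constant works for all functions near $b$. Finally, the family $\{\|b\|_\infty\le K,\ \max_{\mathbb T}|b|\ge e^{-K}\}$ is compact for locally uniform convergence, by Montel's theorem.

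**Orbits.** Let $\omega\in\mathbb T_{c,\alpha}$ and let $r\ge2$ be an integer. Dirichlet's theorem gives coprime $h,q$ with $1\le q\le r$ and $|q\omega-h|\le1/r$. Since $\|2q\omega\|_{\mathbb T}\le2/r$, we have $q\ge r/(C(\log r)^\alpha)$. The points $x+j\omega$, $0\le j<q$, lie within $1/q$ of the equally spaced points $x+jh/q$. Hence
$$\text{any $r$ consecutive points of an orbit meet every arc of length }C(\log r)^\alpha/r. \tag{4}$$

By (3), we can fix $\delta=1/C$ so that the Lipschitz function $u=\log\max(|b|,\delta)$ satisfies $\int u\le D+\gamma/8$. Its sum over $q$ consecutive orbit points is at most $q\int u+C$. Its sum over $t$ consecutive points is therefore at most $t\int u+C(t/q+q)$. Taking $r=\lfloor\sqrt t\rfloor$, we get, for large $t$ and all $x$,
$$\prod_{j=0}^{t-1}|b(x+j\omega)|\le e^{t(D+\gamma/4)}. \tag{5}$$

## 3. Close eigenvalues force two distant peaks

**Lemma 1.** *Let $N$ be large, $Q=(\log N)^{1/4}$ and $W=\lceil8Q^2\rceil$. Let $\psi_1,\psi_2$ be orthonormal eigenvectors of $H_N(x,\omega)$ whose eigenvalues satisfy $|E_1-E_2|\le1/N$. Let $n_1$ maximize $|\psi_1|$. Then at least one of the following holds.*

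*(a) $|b_n|<e^{-Q}$ for some $n$ with $|n-n_1|\le W$.*

*(b) There is a site $n_2$, with $m=|n_2-n_1|\ge Q$, that is an $m/2$-peak of $\psi_1$ or $\psi_2$.*

*Proof.* Choose $i\in\{1,2\}$ and $n_2$ to maximize $|n_2-n_1||\psi_i(n_2)|$, and put $m=|n_2-n_1|$. The maximum is positive because $\psi_1,\psi_2$ are independent. If $|k-n_2|\le m/2$, then $|k-n_1|\ge m/2$, so $|\psi_i(k)|\le2|\psi_i(n_2)|$. Thus (b) holds if $m\ge Q$.

Suppose that $m<Q$ and that (a) fails. By maximality, $|\psi_1(n)|$ and $|\psi_2(n)|$ are at most $Q/|n-n_1|$. Put
$$\phi=\psi_2-\frac{\psi_2(n_1)}{\psi_1(n_1)}\psi_1,\qquad g=(H_N-E_1)\phi=(E_2-E_1)\psi_2 .$$
Then $\phi(n_1)=0$, $\|\phi\|\ge1$ and $\|g\|\le1/N$. By Cauchy–Schwarz, $|\phi(n)|^2\le2Q^2\|\phi\|^2/|n-n_1|^2$. The sum of these terms over $|n-n_1|>W$ is at most $4Q^2\|\phi\|^2/W\le\|\phi\|^2/2$. Therefore
$$\sum_{|n-n_1|\le W}|\phi(n)|^2\ge\tfrac12. \tag{6}$$

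Let $\chi$ be the indicator of $\{n>n_1\}$. Since $\phi(n_1)=0$,
$$(H_N-E_1)(\chi\phi)=\chi g-b_{n_1+1}\phi(n_1+1)\,\delta_{n_1}.$$
The left side is orthogonal to $\psi_1$, and $|\psi_1(n_1)|\ge N^{-1/2}$. Hence $|\phi(n_1+1)|\le e^QN^{-1/2}$. The recurrence
$$b_{n+1}\phi(n+1)=(a_n-E_1)\phi(n)-\overline{b_n}\,\phi(n-1)-g(n)\qquad(0\le n<N)$$
now gives $|\phi(n)|\le(Ce^Q)^WN^{-1/2}$ for $n_1\le n\le n_1+W$. The same argument applies to the left of $n_1$. The sum in (6) is thus at most $e^{CQ^3}/N$, which tends to $0$. This is a contradiction. ∎

## 4. A peak forces an eigenvalue of a short box

For integers $6\le\ell\le N$, put
$$r=\lfloor\ell/6\rfloor,\qquad \mathcal G_\ell=\big(r\mathbb Z\cap[0,N-\ell]\big)\cup\{N-\ell\},\qquad \varepsilon_\ell=\exp\!\Big(-\frac{\ell}{(\log\ell)^{\alpha+1}}\Big).$$

**Lemma 2.** *Let $\omega\in\mathbb T_{c,\alpha}$ and let $\ell\le N$ be large. Suppose that $H_N(x,\omega)\psi=E\psi$, that $L(\omega,E)\ge\gamma$, and that $n$ is an $\ell$-peak of $\psi$. Then there is $k\in\mathcal G_\ell$ with $k\le n<k+\ell$ and $d_\ell(x+k\omega,\omega,E)\le\varepsilon_\ell$.*

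*Proof.* Normalize $\psi(n)=1$. We find a site on each side of $n$ where $\psi$ is tiny, and cut $\psi$ off there.

*Step 1: choice of a scale.* Let $s_t=\log\max_{\mathbb T}\|T_t\|$. By (1), $t(D+\gamma)\le s_t\le Ct$. Put $t_0=\lceil(8/\gamma)\log(1/\varepsilon_\ell)\rceil$. There is $t\in[t_0,Ct_0]$ with
$$s_{2t}-s_t\ge t(D+\gamma/2). \tag{7}$$
Indeed, if (7) fails for $t=t_0,2t_0,\dots,2^{h-1}t_0$, then summing gives
$$2^ht_0(D+\gamma)\le s_{2^ht_0}\le Ct_0+(2^h-1)t_0(D+\gamma/2),$$
so $2^h$ is bounded by a constant. Fix such a $t$. Since $t\le C\ell/(\log\ell)^{\alpha+1}$, we have $2t\le r$.

*Step 2: an arc where $T_{2t}$ is large.* We have $\|T_{2t}\|\le e^{Ct}$ on the strip, and $s_{2t}\ge-Ct$. The three lines theorem gives
$$\|T_{2t}(z)\|\le\exp(s_{2t}+Ct|\operatorname{Im}z|).$$
Cauchy's estimate on discs of radius $1/t$ then gives $\|T_{2t}'\|\le Cte^{s_{2t}}$ on $\mathbb T$. So $\|T_{2t}\|\ge\frac12e^{s_{2t}}$ on an arc of length $1/(Ct)$ around a maximum point. For large $\ell$ this length exceeds the one in (4). Any $r$ consecutive points of an orbit therefore meet the arc.

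*Step 3: a site where $\psi$ is tiny.* For $2\times2$ matrices $X,Y$ and $v\in\mathbb C^2$,
$$\|YX\|\,|v|\le\|X\|\,|Yv|+\|Y\|\,|\operatorname{adj}(X)v|, \tag{8}$$
where $\operatorname{adj}$ denotes the adjugate. To see this, let $v=(\xi,\zeta)^{\mathsf T}$ be a unit vector and let $w^*=(-\zeta,\xi)$. Then $v,w$ are orthonormal, so $YX=Yvv^*X+Yww^*X$. Direct computation gives $|w^*X|=|\operatorname{adj}(X)v|$, and (8) follows.

Put $v_j=(\psi(j),\psi(j-1))^{\mathsf T}$. The eigenvalue equation gives, for $0\le j<N$,
$$T(x+j\omega)v_j=b_{j+1}v_{j+1},\qquad \operatorname{adj}\big(T(x+j\omega)\big)v_{j+1}=\overline{b_j}\,v_j .$$
Let $J$ be any interval of $2r$ integers in $[0,N-1]\cap[n-2r,n+2r]$. By Step 2, one of its first $r$ points, say $i$, satisfies $\|T_{2t}(x+i\omega)\|\ge\frac12e^{s_{2t}}$. Note that $[i,i+2t]\subset J$. Put $j=i+t$, $X=T_t(x+i\omega)$ and $Y=T_t(x+j\omega)$. Then
$$Yv_j=b_{j+1}\cdots b_{j+t}\,v_{j+t},\qquad \operatorname{adj}(X)v_j=\overline{b_i\cdots b_{j-1}}\;v_i .$$
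Since $n$ is an $\ell$-peak, $|v_i|,|v_{j+t}|\le3$. By (8), (5) and (7), the site $j\in J$ satisfies
$$|v_j|\le12\,e^{s_t-s_{2t}+t(D+\gamma/4)}\le12\,e^{-\gamma t/4}\le12\,\varepsilon_\ell^2. \tag{9}$$

*Step 4: cutting off.* If $n+2r\le N-1$, choose $j_+\in[n+1,n+2r]$ satisfying (9). Otherwise put $j_+=N$. If $n-2r+1\ge0$, choose $j_-\in[n-2r+1,n]$ satisfying (9). Otherwise put $j_-=0$.

Let $\phi$ equal $\psi$ on $[j_-,j_+-1]$ and $0$ elsewhere. This interval contains $n$, so $\|\phi\|\ge1$. Each cut contributes at most $K|v_{j_\pm}|$ to $\|(H_N-E)\phi\|$, and an end of $[0,N-1]$ contributes nothing. Thus
$$\|(H_N-E)\phi\|\le C\varepsilon_\ell^2\le\varepsilon_\ell\|\phi\|.$$
Let $k=\min\{r\lfloor j_-/r\rfloor,\,N-\ell\}\in\mathcal G_\ell$. Since $j_+-j_-\le4r$, the box $[k,k+\ell-1]$ contains the support of $\phi$. The restriction of $H_N$ to this box is the Hermitian matrix $H_\ell(x+k\omega,\omega)$. It therefore has an eigenvalue within $\varepsilon_\ell$ of $E$. ∎

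## 5. Double resonances are rare

Let $\mathcal R(\ell,\epsilon,Q,M)$ be the compact set of $(\omega,E)\in[0,1]\times\mathbb R$ for which there exist $x\in\mathbb T$ and $k,k'\in\mathcal G_\ell$ with
$$Q\le k'-k\le M,\qquad d_\ell(x+k\omega,\omega,E)\le\epsilon,\qquad d_\ell(x+k'\omega,\omega,E)\le\epsilon .$$

**Lemma 3.** *If $M$ is an integer and $6\le\ell\le Q\le M\le1/\epsilon$, then*
$$|\mathcal R(\ell,\epsilon,Q,M)|\le C\big(\ell M\epsilon+\ell^3/Q\big)^{1/2}.$$

*Proof.* Increasing $\epsilon$ by a factor of at most $2$, we may assume that $1/\epsilon$ is an integer. Divide $[0,1]$ into frequency intervals $I$ of length $\eta=\epsilon/\ell$. Let $\mathcal M$ be the set of differences $k'-k\in[Q,M]$ with $k,k'\in\mathcal G_\ell$. It lies in at most two residue classes modulo $r=\lfloor\ell/6\rfloor$.

*Step 1: hitting a fixed target.* Define
$$h_I=\sup_{\theta\in\mathbb T}\ \eta^{-1}\big|\{\omega\in I:\ \|m\omega-\theta\|_{\mathbb T}\le\epsilon\text{ for some }m\in\mathcal M\}\big|.$$
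We claim that
$$\sum_I\eta\,h_I\le 8\ell/Q+96M\epsilon/r. \tag{10}$$

Fix $I$ and $\theta$. Cover $\mathcal M$ by the blocks $[P,2P)$, where $P=Q,2Q,4Q,\dots$ and $P\le M$. Call $m\in\mathcal M\cap[P,2P)$ *active* if $\|m\omega-\theta\|_{\mathbb T}\le\epsilon$ for some $\omega\in I$. Since $m\eta<1$, these $\omega$ form a set of measure at most $2\epsilon/m\le(2\ell/P)\eta$.

For an active $m$ and *every* $\omega\in I$, we have $\|m\omega-\theta\|_{\mathbb T}\le\epsilon+2P\eta\le3P\eta$. Within one block and one residue class, subtract the smallest active $m$ from the others. This shows that there are at most $1+\nu_P(\omega)$ of them, where
$$\nu_P(\omega)=\#\{j\in r\mathbb Z:\ 0<j\le P,\ \|j\omega\|_{\mathbb T}\le6P\eta\}.$$
This bound does not involve $\theta$. Hence
$$h_I\le\sum_P\frac{4\ell}{P}\big(1+\nu_P(\omega)\big)\qquad\text{for every }\omega\in I.$$
Integrate over $\omega\in[0,1]$. Since $\int_0^1\nu_P\le12P^2\eta/r$, $\sum_P1/P\le2/Q$ and $\sum_PP\le2M$, we obtain (10).

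*Step 2: counting targets.* Divide $\mathbb T$ into arcs $J$ of length $\epsilon$, with midpoints $x_J$. Let $F_I(E)$ be the number of arcs $J$ such that $d_\ell(y,\omega,E)\le\epsilon$ for some $(y,\omega)\in J\times I$. By (2), an arc is counted only if $E$ is within $C\epsilon$ of one of the $\ell$ eigenvalues at the centre of $J\times I$. There are $1/\epsilon$ arcs, so
$$\int_{\mathbb R}F_I(E)\,dE\le C\ell. \tag{11}$$

Suppose $(\omega,E)\in\mathcal R$ and $\omega\in I$. Then $x+k\omega$ and $x+k'\omega$ lie in counted arcs $J$ and $J'$, and
$$\|(k'-k)\omega-(x_{J'}-x_J)\|_{\mathbb T}\le\epsilon.$$
For fixed $I$ and $E$ there are at most $F_I(E)^2$ targets $x_{J'}-x_J$. So the proportion of $\omega\in I$ with $(\omega,E)\in\mathcal R$ is at most
$$\min\{1,\,F_I(E)^2h_I\}\le F_I(E)\sqrt{h_I}.$$
By (11) and Cauchy–Schwarz,
$$|\mathcal R|\le C\ell\sum_I\eta\sqrt{h_I}\le C\ell\Big(\sum_I\eta\,h_I\Big)^{1/2}.$$
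Now apply (10) and $r\ge\ell/12$. ∎

## 6. Proof of the theorem

Put $\lambda=\log N$ and
$$\sigma=\frac1{N\lambda^p},\qquad \tau=\lambda^{-5},\qquad Q=\lambda^{1/4},\qquad M=\lceil\lambda^4\rceil,$$
$$\ell_0=\lceil(\log\lambda)^2\rceil,\qquad \ell_1=\lceil\lambda(\log\lambda)^{\alpha+2}\rceil .$$
For large $N$ we have $\varepsilon_{\ell_1}\le\sigma\le\tau$, $\ \varepsilon_{\ell_0}\le\tau$, $\ \ell_0\le Q/2$ and $\ell_1\le M/2$.

For a constant $A\ge2$, let $S_A\subset[0,1]\times\mathbb R$ be the union of four sets:

1. $\mathcal R(\ell_1,A\sigma,M/2,N)$;
2. $\mathcal R(\ell_0,A\tau,Q/2,2M)$;
3. the set where $d_{\ell_0}(z+j\omega,\omega,E)\le A\tau$ for some $z\in Z$ and some integer $|j|\le\lambda$;
4. the set where $E$ is within $A\sigma$ of an endpoint of $\mathcal E^0$.

By Lemma 3, the first has area at most $\lambda^{(1-p)/2+o(1)}+\lambda^{-1/2+o(1)}$, and the second at most $\lambda^{-1/8+o(1)}$. The last two have areas $O(\lambda\ell_0\tau)$ and $O(\sigma)$. Thus, for fixed $A$ and large $N$,
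$$|S_A|\le\lambda^{-2\kappa}. \tag{12}$$

Call $(\omega,E)\in(\Omega^0\cap\mathbb T_{c,\alpha})\times\mathcal E^0$ **bad** if, for some $x$, the matrix $H_N(x,\omega)$ has orthonormal eigenvectors $\psi_1,\psi_2$ with eigenvalues $E_1=E$ and $E_2$ satisfying $|E_1-E_2|\le\sigma$.

**Every bad pair lies in $S_2$.** If $E_2\notin\mathcal E^0$, the pair lies in the fourth set. So we may assume that the Lyapunov exponent exceeds $\gamma$ at both $E_1$ and $E_2$. Apply Lemma 1, and note that $n_1$ is an $\ell$-peak of $\psi_1$ for every $\ell$.

In case (a), inequality (3) puts $x+n\omega$ within $Ce^{-Q/C}$ of some $z\in Z$. Lemma 2 gives $k$ with $|k-n_1|\le\ell_0$ and $d_{\ell_0}(x+k\omega,\omega,E)\le\tau$. Put $j=k-n$. Then $|j|\le W+\ell_0\le\lambda$, and (2) gives $d_{\ell_0}(z+j\omega,\omega,E)\le2\tau$. The pair lies in the third set.

In case (b), take $\ell=\ell_1$ if $m\ge M$, and $\ell=\ell_0$ if $Q\le m<M$. Either way $\ell\le m/2$, so Lemma 2 applies at both $n_1$ and $n_2$. It gives $k_1,k_2\in\mathcal G_\ell$ with
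$$m/2\le|k_1-k_2|\le\min\{2m,N\},\qquad d_\ell(x+k_i\omega,\omega,E)\le\varepsilon_\ell+\sigma\quad(i=1,2).$$
The pair lies in the first set if $m\ge M$, and in the second otherwise.

**The exceptional sets.** Tile $[0,1)\times\mathbb R$ by a grid of half-open rectangles of width $1/\lceil N/\sigma\rceil$ and height $\sigma$. Mark those that contain a bad pair. By (2), for fixed $x$ and $|k|,\ell\le N$, the function $d_\ell(x+k\omega,\omega,E)$ varies by at most $C\sigma$ on a rectangle. Hence all marked rectangles lie in $S_A$ for some constant $A$. By (12), their total area is at most $\lambda^{-2\kappa}$.

Let $\Omega_N$ be the union of the bases of those columns whose marked rectangles have total height greater than $\lambda^{-\kappa}$. Then $|\Omega_N|\le\lambda^{-\kappa}$, and the number of these bases is at most
$$\lambda^{-\kappa}\lceil N/\sigma\rceil\le N^2\lambda^p .$$

For $\omega\notin\Omega_N$, let $\mathcal E_{N,\omega}$ be the set of $E$ such that $(\omega,E)$ lies in a marked rectangle. It has measure at most $\lambda^{-\kappa}$, and it consists of at most $\lambda^{-\kappa}/\sigma\le N\lambda^p$ intervals. If $E\notin\mathcal E_{N,\omega}$, then $(\omega,E)$ is not bad. This is the asserted separation. ∎

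## References

[BV] I. Binder and M. Voda, *On optimal separation of eigenvalues for a quasiperiodic Jacobi matrix*, Comm. Math. Phys. 325 (2014); arXiv:1210.3084.

[BG] J. Bourgain and M. Goldstein, *On nonperturbative localization with quasi-periodic potential*, Ann. of Math. 152 (2000).

[FSW] J. Fröhlich, T. Spencer and P. Wittwer, *Localization for a class of one dimensional quasi-periodic Schrödinger operators*, Comm. Math. Phys. 132 (1990).

[GS1] M. Goldstein and W. Schlag, *Fine properties of the integrated density of states and a quantitative separation property of the Dirichlet eigenvalues*, Geom. Funct. Anal. 18 (2008).

[GS2] M. Goldstein and W. Schlag, *On resonances and the formation of gaps in the spectrum of quasi-periodic Schrödinger equations*, Ann. of Math. 173 (2011); arXiv:math/0511392.

[HSY] R. Han, W. Schlag and F. Yang, *Cantor spectrum at a fixed Diophantine frequency*, arXiv:2611.31904 (2026).

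[JL] S. Jitomirskaya and Y. Last, *Power law subordinacy and singular spectra. II. Line operators*, Comm. Math. Phys. 211 (2000).

[K] F. Klopp, *Inverse tunneling estimates and applications to the study of spectral statistics of random operators on the real line*, J. Reine Angew. Math. 690 (2014); arXiv:1101.0900.

[S] Ya. G. Sinai, *Anderson localization for one-dimensional difference Schrödinger operator with quasiperiodic potential*, J. Stat. Phys. 46 (1987).
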